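# The Exact Step-size Range of Multi-step Inertial Forward–Backward Splitting for Non-convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the step-sizes $\gamma$ for which the multi-step inertial Forward–Backward method of Liang, Fadili and Peyré converges on all non-convex composite problems with the Kurdyka–Łojasiewicz property. To each choice of inertial parameters we attach a threshold $\ell^\star\le 1$. If $\gamma L<\ell^\star$, where $L$ is the Lipschitz constant of the gradient, every bounded sequence of iterates has finite length and converges to a critical point. If $\gamma L>\ell^\star$, convergence fails on a semi-algebraic problem with compact domain. A dimension-free bound on the sum of the squared steps holds if and only if $\gamma L<\ell^\star$. We compute $\ell^\star$ for all one-step schemes and for the main multi-step ones.

# 1 Introduction

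## 1.1 Non-convex non-smooth optimization

We consider the composite problem
$$\min_{x\in\mathbb R^n}\big\{\Phi(x)\stackrel{\rm def}{=}R(x)+F(x)\big\},\tag{$\mathcal P$}$$
under two standing assumptions:

(**A.1**) $R:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ is proper, lower semi-continuous (lsc) and bounded below;

(**A.2**) $F:\mathbb R^n\to\mathbb R$ is differentiable with an $L$-Lipschitz gradient, $L>0$.

Typical penalties $R$ are the $\ell_0$ pseudo-norm and the rank. Liang, Fadili and Peyré [9] proposed the following method for ($\mathcal P$).

---

**Algorithm 1:** Multi-step inertial Forward–Backward (MiFB)

Fix $s\ge1$, $I=\{0,\dots,s-1\}$ and $x_{-s}=\dots=x_0\in\mathbb R^n$. For $k=0,1,\dots$, compute
$$y_{a,k}=x_k+\sum_{i\in I}a_{i,k}(x_{k-i}-x_{k-i-1}),\qquad y_{b,k}=x_k+\sum_{i\in I}b_{i,k}(x_{k-i}-x_{k-i-1}),$$
$$x_{k+1}\in\operatorname{prox}_{\gamma_kR}\big(y_{a,k}-\gamma_k\nabla F(y_{b,k})\big).\tag{1.1}$$

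---

**Known parameter ranges** Convergence without inertia is due to [1]. Theorem 2.2 of [9] extends it to MiFB, with inertial parameters in $]-1,2]$. For constant parameters, after optimization of its two free constants, the hypothesis of that theorem reads
$$\gamma L<\frac{1-2\sqrt s\,\|a\|}{1+2\sqrt s\,\|b\|}.\tag{1.2}$$
For $s=1$, László [7] obtains the same range with convergent parameters; see also [2, 13]. Larger ranges are known when $R$ is convex or weakly convex [7, 10, 11, 16], which excludes the penalties above. We know of no matching necessary condition under (**A.1**)–(**A.2**).

**Multipliers and cycles** Our tools are the O'Shea–Zames–Falb multipliers [17, 18], brought to optimization in [8]. Kharitenko and Scherer [6] showed that they characterize input-output stability when the dimension is free. Goujaud, Taylor and Dieuleveut [3] built cycles of the heavy-ball method from roots of unity.

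The closest work in method is that of Pasechnyuk-Vilensky and Takáč [12]. They characterize linear convergence of the heavy-ball method on smooth strongly convex functions by a duality between multipliers and spectral measures, and use an extra coordinate to start from rest. Both devices appear below. Problem ($\mathcal P$) differs in that there are two nonlinearities and no minimizer to serve as a reference point. The zero frequency is then singular, and it often decides the threshold.

## 1.2 Contributions

**A threshold for every inertial scheme** We define $\ell^\star(a,b)$ by a scalar inequality on the unit circle. All conclusions of [9, Theorem 2.2] hold for convergent parameters with $\gamma L<\ell^\star$ (Theorem 2.3). Convergence fails for $\gamma L>\ell^\star$ (Theorem 2.4).

**Explicit values** Theorem 3.2 gives $\ell^\star$ for all $(a,b)$ when $s=1$. Theorem 3.1 treats arbitrary $s$. For instance, if $b_i=a_i\ge0$ and $\mathsf a=\sum_ia_i<\frac12$, then
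$$\ell^\star=\frac{1-2\mathsf a}{1-2\mathsf a+2\mathsf a^2}.$$
Whatever the memory, neither a step $\gamma>1/L$ nor a total inertia $\sum_ia_i\ge\frac12$ is safe.

## 1.3 Notations

We write $\partial\Phi$ for the limiting subdifferential [14], and call $x$ critical if $0\in\partial\Phi(x)$. We set $\Delta_k=\|x_k-x_{k-1}\|$. The unit circle is $\mathbb T$, and a bar denotes complex conjugation. For $a,b\in\mathbb R^s$, let $\mathsf a=\sum_ia_i$, $\mathsf b=\sum_ib_i$ and
$$a(w)=\sum_{i\in I}a_iw^i,\quad b(w)=\sum_{i\in I}b_iw^i,\quad A(w)=1+(1-w)a(w),\quad B(w)=1+(1-w)b(w).$$

# 2 Global convergence of MiFB

**Definition 2.1.** $\Phi$ has the *Kurdyka–Łojasiewicz (KL) property* at $x^\star\in\operatorname{dom}\Phi$ if there are $\eta>0$, a neighbourhood $U$ of $x^\star$, and a continuous concave $\varphi:[0,\eta[\to\mathbb R_+$, with $\varphi(0)=0$ and a continuous positive derivative on $]0,\eta[$, such that
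$$\varphi'\big(\Phi(x)-\Phi(x^\star)\big)\operatorname{dist}(0,\partial\Phi(x))\ge1$$
whenever $x\in U$ and $0<\Phi(x)-\Phi(x^\star)<\eta$. It is a *KL function* if this holds at every point of $\operatorname{dom}\partial\Phi$.

Proper lsc semi-algebraic functions are KL functions; see [1].

## 2.1 The threshold

**Definition 2.2.** A *multiplier* is a function $M(w)=\sum_{j\in\mathbb Z\setminus\{0\}}m_j(1-w^j)$ with $m_j\ge0$, $\sum_jj^2m_j<+\infty$ and $\sum_jjm_j=1$. A number $\ell>0$ is *admissible* for $(a,b)$ if there are multipliers $M,N$ and $\epsilon>0$ such that, on $\mathbb T\setminus\{1\}$,
$$\operatorname{Re}N\ge\epsilon|1-w|^2,\qquad 2\operatorname{Re}\big[\bar Mw(A-\ell B)\big]+\ell\,\frac{|\bar Mw+N\bar B|^2}{\operatorname{Re}N}\le-\epsilon|1-w|^2.\tag{2.1}$$
The *threshold* $\ell^\star=\ell^\star(a,b)$ is the supremum of the admissible numbers, and is $0$ if there are none.

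For fixed $\ell$, the search for $(M,N)$ is a convex problem. By Lemma A.1, the admissible numbers form the interval $]0,\ell^\star[$, and $\ell^\star\le1$.

## 2.2 Convergence and non-convergence

**Theorem 2.3 (Convergence below the threshold).** *Assume* (**A.1**)–(**A.2**) *and* $\inf\Phi>-\infty$. *Let* $\gamma_k\in]0,1/L[$, $a_{i,k}\to a_i$, $b_{i,k}\to b_i$ *and* $\gamma_k\to\gamma$, *with*
$$0<\gamma L<\ell^\star(a,b).$$
*Every sequence generated by Algorithm 1 has the following properties.*

(i) *The series $\sum_k\Delta_k^2$ and the sequence $\Phi(x_k)$ converge. In particular $\{x_k\}$ is bounded if $\Phi$ is coercive. Moreover*
$$\sum_{k\ge1}\Delta_k^2\le C\big(\Phi(x_0)-\inf\Phi\big),\tag{2.2}$$
*where $C$ depends only on $L$ and the parameter sequences.*

(ii) *Every cluster point is critical. If $\Phi$ has the KL property at a cluster point $x^\star$, then $\sum_k\Delta_k<+\infty$ and $x_k\to x^\star$. This applies to every bounded sequence when $\Phi$ is a KL function.*

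(iii) *If $\Phi$ has the KL property at a global minimizer $x^\star$, and $\|x_0-x^\star\|$ and $\Phi(x_0)-\Phi(x^\star)$ are small enough, then $\{x_k\}$ has finite length and converges to a global minimizer.*

**Theorem 2.4 (The threshold is exact).** *Let the parameters $\gamma>0$, $a$, $b$ be constant, with $a_i>-1$ for all $i$.*

(i) *If $\gamma L>\ell^\star(a,b)$, there are a dimension $n$, semi-algebraic $R,F$ satisfying* (**A.1**)–(**A.2**) *with $\operatorname{dom}R$ compact, and a sequence of Algorithm 1 started in $\operatorname{dom}R$, such that $\Delta_k$ is eventually a positive constant. If every zero of $B$ on $\mathbb T$ is a root of unity, then $\operatorname{dom}R$ can be taken finite and the sequence eventually periodic.*

(ii) *If $\gamma L=\ell^\star(a,b)$, no constant $C$ makes (2.2) valid for all $n$, $R$, $F$ and $x_0$.*

The proofs are in Sections B and C.

**Remark 2.5.**

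(i) Thus (2.2) holds for the whole class if and only if $\gamma L<\ell^\star$. At the single value $\gamma L=\ell^\star$, we do not decide whether bounded sequences converge in each fixed dimension.

(ii) The KL property is required of $\Phi$ only, not of an auxiliary Lyapunov function. For smooth semi-algebraic functions, a transfer of this kind appears in [5].

(iii) Suppose that $\gamma_k\equiv\gamma$ and that the inertial parameters vary arbitrarily, subject to $|a_{i,k}|\le\hat a_i$ and $|b_{i,k}|\le\hat b_i$. The conclusions of Theorem 2.3 then hold if $\gamma L(1+2\sum_i\hat b_i)<1-2\sum_i\hat a_i$; see the end of Section B. Theorem 3.1(iii) with $a=\hat a$ and $b=-\hat b$ shows that this range cannot be enlarged.

# 3 Explicit values of the threshold

## 3.1 Arbitrary memory

Define
$$\psi(\beta)\stackrel{\rm def}{=}\min_{c\ge1}\frac12\Big(c+\frac{(1-2\beta)^2}{c}\Big)=\begin{cases}1-2\beta+2\beta^2&\text{if }0\le\beta\le1,\\|1-2\beta|&\text{otherwise.}\end{cases}$$

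**Theorem 3.1.** *Let $s\ge1$ and $a,b\in\mathbb R^s$.*

(i) *The number $\ell>0$ is admissible if, for some $c\ge1$,*
$$2\operatorname{Re}\big(wa(w)\big)+\frac\ell2\Big(c+\frac{|1-2wb(w)|^2}{c}\Big)<1\qquad\forall w\in\mathbb T.\tag{3.1}$$

(ii) *Every admissible $\ell$ satisfies $\ell<1$, $\ \ell\psi(\mathsf b)<1-2\mathsf a$ and $\ell|B(-1)|<A(-1)$.*

(iii) *If $0\le b_i\le a_i$ for all $i$, or $b_i\le0\le a_i$ for all $i$, then $\ell^\star=\max\{1-2\mathsf a,0\}/\psi(\mathsf b)$.*

Taking $c=1+2\|b\|_1$ in (3.1) shows that $\ell(1+2\|b\|_1)<1-2\|a\|_1$ is sufficient. This already contains (1.2). The case $c=1$ amounts to bounding $F$ by quadratics from both sides at $y_{b,k}$, an idea used in [10, 16].

## 3.2 One inertial step

**Theorem 3.2.** *Let $s=1$, $a=a_0$ and $b=b_0$. If $|a|\ge\frac12$, then $\ell^\star=0$. Suppose that $|a|<\frac12$.*

(i) *If $ab\le0$, then $\ell^\star=\dfrac{1-2|a|}{1+2|b|}$.*

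(ii) *If $a,b>0$, put $\varsigma=2b/a-4b^2-1$. Then*
$$\ell^\star=\begin{cases}(1-2a)/\psi(b)&\text{if }\varsigma\le\max\{1,(1-2b)^2\},\\(1+2a)/(1+2b)&\text{if }\varsigma\ge(1+2b)^2,\\(a/b)\sqrt\varsigma&\text{otherwise.}\end{cases}$$

(iii) *If $a,b<0$, then*
$$\ell^\star=\sup_{0<\tau\le1\le c,\ \vartheta\ge\tau/c}\ \min\Big\{\frac{2c(\tau-2a)}{c^2+(\tau-2b)^2},\ \frac{2\vartheta(1+2a)}{\vartheta^2+(1+2b)^2}\Big\}.\tag{3.2}$$
*In particular, $\ell^\star=\frac{1+2a}{1+2b}$ if $a\le b$, and $\ell^\star=\min\{\frac{1-2a}{1-2b},\frac{1+2a}{|1+2b|}\}$ if $b\le-1/\sqrt2$.*

Both theorems are proved in Section D.

## 3.3 Examples

| $(a,b)$ | $(\frac14,\frac14)$ | $(\frac14,\frac12)$ | $(\frac15,1)$ | $(-\frac14,-\frac14)$ | $(-\frac14,-1)$ |
|---|---|---|---|---|---|
| Bound (1.2) | $1/3$ | $1/4$ | $1/5$ | $1/3$ | $1/6$ |
| $\ell^\star$ | $4/5$ | $1/\sqrt2$ | $1/\sqrt5$ | $1$ | $1/2$ |

**The empirical bound of [9]** Take $b_i=a_i\ge0$ and $\gamma L=0.8$. Condition (1.2) allows at best $\mathsf a<1/18$, and the empirical rule [9, (2.4)] allows $\mathsf a<1/3$. The true threshold is $\mathsf a=1/4$. The online safeguard that accompanies that rule therefore cannot be dropped.

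**Convex losses** Suppose that $F$ is convex and $\gamma L<1$. Move $\frac L4\|\cdot\|^2$ from $F$ to $R$. Expanding the square in the proximal step shows that the same iterates are those of MiFB for the new splitting, with
$$\tilde L=L/2,\qquad\tilde\gamma=\frac{2\gamma}{2-\gamma L},\qquad\tilde a=\frac{2a-\gamma Lb}{2-\gamma L},\qquad\tilde b=b.$$
This change is reversible when $\operatorname{dom}R$ is compact, so both main theorems apply. For $b_i=a_i\ge0$ and $\mathsf a<\frac12$, the threshold over convex losses is thus $\gamma L=(1-2\mathsf a)/(1-\mathsf a)^2$.

# A Multipliers and duality

Fix $\ell>0$. Given sequences $x_k$ and $g_k$, put $v_k=x_k-x_{k-1}$ and
$$y_k=x_k+\sum_ib_iv_{k-i},\qquad u_{k+1}=x_k+\sum_ia_iv_{k-i}-g_k,$$
$$\mathcal I_{k,i}=\tfrac12\langle g_k+g_i,y_k-y_i\rangle+\tfrac\ell4\|y_k-y_i\|^2-\tfrac1{4\ell}\|g_k-g_i\|^2.$$
We use the interpolation theorem of [15]: *finitely many triples $(y_k,g_k,f_k)$ are points, gradients and values of a function with $\ell$-Lipschitz gradient if and only if $f_k-f_i\le\mathcal I_{k,i}$ for all $k,i$.*

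**Waves** For $\zeta=(w,V,D)\in\mathbb T\times\mathbb C^2$, with $w=e^{\mathrm i\theta}$, let
$$Z_R=\bar Vw(AV-D),\qquad Z_F=\tfrac1{2\ell}\overline{(\ell BV-D)}(\ell BV+D).$$
Then $\operatorname{Re}Z_F=(\ell^2|BV|^2-|D|^2)/(2\ell)$ and $\operatorname{Im}Z_F=\operatorname{Im}(\overline{BV}D)$.

For $w\ne1$, the *wave* $\zeta$ is the pair of sequences $x_k=w^{-k}V/(1-w)$, $g_k=w^{-k}D/(1-w)$ in $\mathbb C=\mathbb R^2$. Its increments are $w^{-k}V$ and $w^{-k}D$. With $p_k=\ell y_k-g_k$ and $q_k=\ell y_k+g_k$, direct substitution gives
$$\begin{aligned}\hat P_j&\stackrel{\rm def}{=}\frac{\operatorname{Re}[(1-\bar w^j)Z_R]}{|1-w|^2}=\langle u_k,x_k-x_{k-j}\rangle=\tfrac12\|u_k-x_{k-j}\|^2-\tfrac12\|u_k-x_k\|^2,\\ \hat S_j&\stackrel{\rm def}{=}\frac{\operatorname{Re}[(1-\bar w^j)Z_F]}{|1-w|^2}=\tfrac1{2\ell}\langle q_k,p_k-p_{k-j}\rangle=\mathcal I_{k,k-j}.\end{aligned}\tag{A.1}$$

These forms are singular at $w=1$, but their singular parts are opposite. Let $\omega(\zeta)=\sin\theta\operatorname{Im}Z_R/|1-w|^2$ and
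$$\begin{aligned}P_j&\stackrel{\rm def}{=}\hat P_j+j\omega(\zeta)=\alpha_j\operatorname{Re}Z_R+\beta_j\operatorname{Im}Z_R,\\ S_j&\stackrel{\rm def}{=}\hat S_j-j\omega(\zeta)=\alpha_j\operatorname{Re}Z_F+\beta_j\operatorname{Im}Z_F-j\chi,\end{aligned}$$
where
$$\alpha_j=\frac{1-\cos j\theta}{|1-w|^2},\qquad\beta_j=\frac{j\sin\theta-\sin j\theta}{|1-w|^2},\qquad\chi=\frac{\sin\theta\operatorname{Im}(Z_R+Z_F)}{|1-w|^2}.$$
The second differences of $\alpha_j$ and $\beta_j$ in $j$ are $\cos j\theta$ and $\sin j\theta$. Hence $\alpha_j$ and $\beta_j$ are trigonometric polynomials bounded by $j^2/2$. Also $\chi$ extends continuously to $w=1$, because
$$\operatorname{Im}(Z_R+Z_F)=\operatorname{Im}(wA)|V|^2+\operatorname{Im}\big((\bar B-w)\bar VD\big).$$

Thus $P_j$ and $S_j$ are Hermitian forms in $(V,D)$. They are continuous and $O(j^2)$ on the compact set $\mathcal K=\mathbb T\times\{|V|^2+|D|^2=1\}$, and uniformly $O(|j|)$ away from $w=1$. At $w=1$,
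$$\begin{gathered}P_j=\tfrac{j^2}2\big(|V|^2-\operatorname{Re}\bar VD\big),\qquad S_j=\tfrac{j^2}{4\ell}\big(\ell^2|V|^2-|D|^2\big)-j\chi,\\ \chi=(1-\mathsf a)|V|^2-(1-\mathsf b)\operatorname{Re}\bar VD.\end{gathered}\tag{A.2}$$

For weights $m_j,n_j\ge0$ with $\sum_jjm_j=\sum_jjn_j$, put $H=\sum_j(m_jP_j+n_jS_j)$, and let $M,N$ be the corresponding series. The terms in $\omega(\zeta)$ cancel. With $G=\ell BV-D$, we get
$$|1-w|^2H=\operatorname{Re}\big[\bar Mw(A-\ell B)\big]|V|^2+\operatorname{Re}\big[(\bar Mw+N\bar B)\bar VG\big]-\frac{\operatorname{Re}N}{2\ell}|G|^2.\tag{A.3}$$

**Lemma A.1.** *The number $\ell$ is admissible if and only if $H<0$ on $\mathcal K$ for some finitely supported weights $m_j,n_j\ge0$ with $\sum_jjm_j=\sum_jjn_j$. In that case the common sum is positive, $\ell<1$, $\mathsf a<1$ and $\ell|B(-1)|<A(-1)$. The admissible numbers form the interval $]0,\ell^\star[$.*

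**Proof.** Maximizing (A.3) over $G$ shows that, for given multipliers, (2.1) is equivalent to $H<0$ on $\mathcal K$. Since $P_j,S_j=O(j^2)$, this strict inequality survives truncating the multipliers and renormalizing them.

Conversely, let $H<0$ for finitely supported weights with common sum $d$. For real $\lambda$ with $|\lambda|\le\ell$, set $U_\lambda(w)=w(A-\lambda B)$. At $\zeta=(w,1,\lambda B(w))$ with $w\ne1$, we have $Z_F\ge0$ and $Z_R=U_\lambda(w)$. Since $H<0$, (A.1) shows that $U_\lambda(w)\notin[0,+\infty[$. The case $w=-1$ gives $\ell|B(-1)|<A(-1)$.

The polynomial $U_\lambda$ is nonzero and vanishes at $0$, so it is an open map. Its largest real value on the closed unit disc is therefore positive and attained on $\mathbb T$, necessarily at $w=1$. Hence $1-\lambda>0$, and so $\ell<1$. For $\lambda=0$, maximality also gives $1-\mathsf a=U_0'(1)\ge0$. By (A.2), the inequality $H(1,1,0)<0$ gives $d(1-\mathsf a)>0$. So $d>0$ and $\mathsf a<1$, and we can normalize $d=1$.

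Finally, $H$ is continuous and non-decreasing in $\ell$, which proves the last claim. □

**Lemma A.2.** *Suppose that a nonzero finite positive measure $\mu$ on $\mathcal K$ and reals $\omega_1,\omega_2$ with $\omega_1+\omega_2\ge0$ satisfy*
$$\int P_j\,d\mu\ge j\omega_1,\qquad\int S_j\,d\mu\ge j\omega_2\qquad\forall j\in\mathbb Z.\tag{A.4}$$
*Then $\ell$ is not admissible. Conversely, if $\ell$ is not admissible, such data exist with $\omega_2=-\omega_1$.*

**Proof.** Under (A.4), any two multipliers give $\int H\,d\mu\ge\omega_1+\omega_2\ge0$. This proves the first claim.

For the converse, fix $J\ge1$. Consider the convex hull of the vectors $(P_j(\zeta),S_j(\zeta))_{0<|j|\le J}$ for $\zeta\in\mathcal K$, which is compact. Consider also the polyhedral cone of vectors that dominate $(j\omega,-j\omega)_j$ for some real $\omega$. If the two sets were disjoint, strict separation would give weights as in Lemma A.1, and $\ell$ would be admissible.

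So there are a probability measure $\mu_J$ and a real $\omega_J$ satisfying (A.4) for $|j|\le J$, with $\omega_1=-\omega_2=\omega_J$. The constraints $j=\pm1$ bound $\omega_J$. A weak-$*$ cluster point as $J\to\infty$ satisfies all the constraints. □

By homogeneity, we may absorb masses into $(V,D)$ and use points outside $\mathcal K$.

# B Proof of Theorem 2.3

Constants in this section depend only on $L$ and the parameters, unless they involve $\varphi$. Two standard estimates are, for $k\ge0$,
$$\Phi(x_{k+1})+\frac{1-\gamma_kL}{2\gamma_k}\Delta_{k+1}^2\le\Phi(x_k)+\sum_{i\in I}\Big(\frac{|a_{i,k}|}{\gamma_k}+L|b_{i,k}|\Big)\Delta_{k-i}\Delta_{k+1},\tag{B.1}$$
$$\operatorname{dist}(0,\partial\Phi(x_{k+1}))\le C\sum_{i=0}^s\Delta_{k+1-i}.\tag{B.2}$$
The first follows by comparing $x_{k+1}$ with $x_k$ in (1.1) and applying the descent lemma. The second follows from the optimality condition of (1.1); compare [9, Lemma A.3].

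**Lemma B.1.** *There are integers $K_0>h\ge s$ and constants $C_1,C_2>0$ such that, with $\Lambda_k=\sum_{|i-k|\le h}\Delta_i$,*
$$\sum_{k=K}^{K'}\Delta_k^2\le C_1\big(\Phi(x_K)-\Phi(x_{K'})\big)+C_2(\Lambda_K^2+\Lambda_{K'}^2)\qquad\forall K'\ge K\ge K_0.\tag{B.3}$$

**Proof.** Let $\ell=\gamma L$. Take multipliers supported in $|j|\le J$ with $H\le-\delta<0$ on $\mathcal K$, and take $h$ large in terms of $J$ and $s$. Define $y_k$ and $u_k$ as in Section A, using the limit parameters and $g_k=\gamma\nabla F(y_k)$. Put
$$W_k=\sum_{i=1}^k\langle g_{i-1},v_i\rangle,\qquad W_k'=W_k+\langle g_k,y_k-x_k\rangle,$$
$$\rho_k=\gamma R(x_k)+W_k,\qquad\phi_k=\gamma F(y_k)-W_k'.$$
Then $\rho_k+\phi_k=\gamma\Phi(x_k)+O(\Lambda_k^2)$.

Compare $x_k$ with $x_{k-j}$ in (1.1), and apply the interpolation inequality to $\gamma F$. For $k>h$ and $|j|\le J$, this gives
$$\rho_k-\rho_{k-j}\le\mathsf p_{j,k}+\epsilon_k\Lambda_k^2,\qquad\phi_k-\phi_{k-j}\le\mathsf s_{j,k},\tag{B.4}$$
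where
$$\mathsf p_{j,k}=\langle u_k-x_k,x_k-x_{k-j}\rangle+\tfrac12\|x_k-x_{k-j}\|^2+W_k-W_{k-j},$$
$$\mathsf s_{j,k}=\mathcal I_{k,k-j}-W'_k+W'_{k-j}.$$
Here $\epsilon_k\to0$ is a constant multiple of the distance from the parameters at step $k-1$ to their limits.

Regard $\mathsf p_{j,k}$ and $\mathsf s_{j,k}$ as functions of two arbitrary sequences $(x_i)$ and $(g_i)$. They do not change when a constant vector is added to either sequence. They are therefore shift-invariant quadratic forms, with scalar coefficients, in finitely many increments $v_i$ and $d_i=g_i-g_{i-1}$. Along the algorithm, $\|d_i\|\le C\sum_{l=0}^s\Delta_{i-l}$. So (B.4) with $j=\pm1$ bounds $|\rho_i-\rho_{i-1}|$ and $|\phi_i-\phi_{i-1}|$ by a constant times the sum of the squared steps near $i$.

Let $\mathsf h_k=\sum_j(m_j\mathsf p_{j,k}+n_j\mathsf s_{j,k})$. Sum (B.4) with these weights over $K\le k\le K'$. Since $\sum_jjm_j=\sum_jjn_j=1$, we obtain
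$$\gamma\big(\Phi(x_{K'})-\Phi(x_K)\big)\le\sum_{k=K}^{K'}\big(\mathsf h_k+C\epsilon_k\Lambda_k^2\big)+C(\Lambda_K^2+\Lambda_{K'}^2).$$

On a wave, $W_k$ and $W'_k$ are affine in $k$ with the same slope, so they cancel in $\mathsf h_k$. By (A.1), $\mathsf h_k=H(\zeta)$ on the wave $\zeta$. Parseval's identity now gives $\sum_{k\in\mathbb Z}\mathsf h_k\le-\delta\sum_k\|v_k\|^2$ for all finitely supported sequences $(v,d)$. Apply this to the actual increments, set to zero outside $[K,K']$:
$$\sum_{k=K}^{K'}\mathsf h_k\le-\delta\sum_{k=K}^{K'}\Delta_k^2+C(\Lambda_K^2+\Lambda_{K'}^2).$$
For $K_0$ large, the terms in $\epsilon_k$ are absorbed, and (B.3) follows. □

**Proof of Theorem 2.3.** (i) To control the term $\Lambda_{K'}$, fix $K''\ge K_0+h$ and redefine $R$ to be $+\infty$ outside $\{x_0,\dots,x_{K''}\}$. These points are still valid iterates. Continue the algorithm on the modified problem.

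The new sequence stays in a finite set, so the right-hand side of (B.3) is bounded in $K'$. Its steps are thus square-summable, and $\Lambda_{K'}\to0$ along it. Hence
$$\sum_{k=K_0}^{K''}\Delta_k^2\le C_1\big(\Phi(x_{K_0})-\inf\Phi\big)+C_2\Lambda_{K_0}^2.$$
Since $K''$ is arbitrary, the original sequence has square-summable steps.

By (B.1) and Young's inequality, for some $c>0$,
$$\Phi(x_{k+1})+c\Delta_{k+1}^2\le\Phi(x_k)+C\sum_{i\in I}\Delta_{k-i}^2.$$
So $\Phi(x_k)$ converges to a limit $\Phi_\infty$. By induction, $\Phi(x_k)-\inf\Phi+\Delta_k^2\le C(\Phi(x_0)-\inf\Phi)$ for $k\le K_0+h$. This proves (2.2). Summing the last display then gives
$$\sup_k\Phi(x_k)-\inf\Phi\le C\big(\Phi(x_0)-\inf\Phi\big).\tag{B.5}$$

(ii) Let $x_{k_j}\to x^\star$. Comparing $x_{k_j}$ with $x^\star$ in (1.1) gives $\limsup_jR(x_{k_j})\le R(x^\star)$. With lower semi-continuity, $\Phi(x^\star)=\Phi_\infty$. Then (B.2) shows that $x^\star$ is critical.

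Put $T_K=\sum_{k>K+h}\Delta_k^2$. Letting $K'\to\infty$ in (B.3) gives
$$T_K\le C_1\big(\Phi(x_K)-\Phi(x^\star)\big)+C_2\Lambda_K^2.\tag{B.6}$$
Let $U,\eta,\varphi$ be as in Definition 2.1. By (B.2), $\operatorname{dist}(0,\partial\Phi(x_K))\le C_3\Lambda_K$. Define the concave function
$$\tilde\varphi(t)=2C_1C_3\,\varphi\big(t/(2C_1)\big)+2\sqrt{2C_2t}.$$

Suppose that $x_K\in U$, $\Phi(x_K)<\Phi(x^\star)+\eta$ and $0<T_K<2C_1\eta$. By (B.6), either $T_K\le2C_2\Lambda_K^2$, or $\Phi(x_K)-\Phi(x^\star)\ge T_K/(2C_1)$. In the first case the square root gives $\tilde\varphi'(T_K)\Lambda_K\ge1$. In the second case the KL inequality and the concavity of $\varphi$ give the same bound. Therefore
$$\Delta_{K+h+1}^2=T_K-T_{K+1}\le\Lambda_K\big(\tilde\varphi(T_K)-\tilde\varphi(T_{K+1})\big),$$
and this is trivial if $T_K=0$. By Young's inequality,
$$2\Delta_{K+h+1}\le\frac{\Lambda_K}{2h+1}+(2h+1)\big(\tilde\varphi(T_K)-\tilde\varphi(T_{K+1})\big).$$
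If this holds for $K_1\le K\le K_2$, summation yields
$$\sum_{k=K_1+1}^{K_2+h+1}\Delta_k\le2\Lambda_{K_1}+(2h+1)\tilde\varphi(T_{K_1}).\tag{B.7}$$
Choose $K_1$ large with $x_{K_1}$ close to $x^\star$, so that the right-hand side is small. By induction on $K_2$, the iterates remain in a closed ball contained in $U$, and (B.7) holds for all $K_2$. So the sequence has finite length and converges to $x^\star$.

(iii) Inequality (B.6) still holds, since $\Phi(x^\star)\le\Phi_\infty$. By (2.2) and (B.5), the previous argument applies with $K_1=K_0$. The limit is a critical point in $U$ with value below $\Phi(x^\star)+\eta$. The KL inequality forces this value to be $\Phi(x^\star)$. □

The proof used only (B.1)–(B.3). Under the hypothesis of Remark 2.5(iii), we obtain (B.3) directly by summing (B.1) and using $2\Delta_{k-i}\Delta_{k+1}\le\Delta_{k-i}^2+\Delta_{k+1}^2$. This proves that remark.

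# C Proof of Theorem 2.4

**Proposition C.1.** *Let $\ell'>\ell^\star$. There are finitely many waves $\zeta_l=(w_l,V_l,D_l)$, with the $V_l$ not all zero, such that the forms built with $\ell'$ satisfy*
$$\sum_l\hat P_j(\zeta_l)\ge0,\qquad\sum_l\hat S_j(\zeta_l)\ge0\qquad\forall j\in\mathbb Z.\tag{C.1}$$
*For each $l$, either $w_l$ is a root of unity, or $B(w_l)=D_l=0$.*

**Proof.** Choose $\ell>0$ in $[\ell^\star,\ell'[$. It is not admissible, so Lemma A.2 gives $\mu$ and $\omega_1=-\omega_2$. Put $\Gamma_j=\int\alpha_j|BV|^2d\mu$. Replacing $\ell$ by $\ell'$ leaves $P_j$ unchanged and increases $\int S_j\,d\mu$ by at least $\frac{\ell'-\ell}2\Gamma_j$.

*Case 1: $\Gamma_J=0$ for some $J\ge1$.* Adding the constraints (A.4) on $S_J$ and $S_{-J}$, at $\ell$, gives $\alpha_J|D|^2=0$ almost everywhere. So almost everywhere, either $w^J=1$ and $w\neq1$, or $B(w)=D=0$. Only finitely many values of $w$ occur, all different from $1$.

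At each such $w$, diagonalize the $2\times2$ second-moment matrix of $(V,D)$. This replaces $\mu$ by finitely many waves, on all of which $\hat S_{\pm J}=0$. The constraints on $S_{\pm J}$ then force $\omega_1=\sum_l\omega(\zeta_l)$, which turns (A.4) into (C.1). If all the $V_l$ vanished, then $\sum_l(\hat S_1+\hat S_{-1})(\zeta_l)$ would be negative, a contradiction.

*Case 2: $\Gamma_j>0$ for all $j\neq0$.* We now use the forms built with $\ell'$, and proceed in three steps.

*Creating slack.* Add a small mass $\eta$ at $(1,1,0)$. By (A.2), it contributes $\eta j^2/2$ to $P_j$ and $\eta(\ell'j^2/4-(1-\mathsf a)j)$ to $S_j$. The latter is at least $\eta\ell'j^2/8$ except for finitely many $j$, and for these we have the slack from $\Gamma_j$. So for small $\eta$, both inequalities in (A.4) hold with slack $2\delta j^2$, for some $\delta>0$.

*Discretizing.* Replace the part of $\mu$ on $\{w=1\}$ by the single point $\zeta_0=(1,V_0,D_0)$, where
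$$V_0=\Big(\int_{w=1}|V|^2d\mu\Big)^{1/2}>0,\qquad D_0=\frac1{V_0}\int_{w=1}\operatorname{Re}(\bar VD)\,d\mu.$$
By (A.2) and the Cauchy–Schwarz inequality, no integral in (A.4) decreases.

Next discard the mass in a small punctured neighbourhood of $w=1$. On the remaining compact set, $P_j/j^2$ and $S_j/j^2$ tend uniformly to $0$ as $|j|\to\infty$, so they form an equicontinuous family. We can therefore replace the remaining mass by finitely many waves $\zeta_l$, $l\ge1$, at roots of unity, with a total loss of at most $\delta j^2$. With $\omega'=\omega_1-\sum_{l\ge1}\omega(\zeta_l)$, we get
$$P_j(\zeta_0)-j\omega'+\sum_{l\ge1}\hat P_j(\zeta_l)\ge\delta j^2,\qquad S_j(\zeta_0)+j\omega'+\sum_{l\ge1}\hat S_j(\zeta_l)\ge\delta j^2.\tag{C.2}$$
The sums over $l\ge1$ are bounded in $j$. Letting $j\to\infty$ shows that $\operatorname{Re}Z_R$ and $\operatorname{Re}Z_F$ are at least $2\delta$ at $\zeta_0$.

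*Closing the orbit.* Let $T$ be a large multiple of the orders of the $w_l$, and put $\theta=2\pi/T$. Replace $\zeta_0$ by the wave $\zeta^T=(e^{\mathrm i\theta},V_0,D_0+\mathrm i\kappa\theta)$, where the real number $\kappa$ is defined by
$$(1-\mathsf a)V_0^2-V_0D_0-\kappa V_0=\omega'.$$
At $\zeta^T$ we have $\operatorname{Im}Z_R=\omega'\theta+O(\theta^2)$ and $\operatorname{Im}Z_F=O(\theta)$. So $\omega(\zeta^T)\to\omega'$. For each fixed $j$, the sums in (C.1) thus converge to the left-hand sides of (C.2).

For $|j|\le T/2$ we have $\alpha_j(\theta)\ge2j^2/\pi^2$. Hence, for large $T$, both sums in (C.1) are at least $2\delta j^2/\pi^2-C|j|$ in this range, with $C$ independent of $T$. These two facts show that the sums are positive for $0<|j|\le T/2$ once $T$ is large. They are $T$-periodic in $j$ and vanish at $j=0$, so (C.1) holds. □

Replacing $(R,F)$ by $(\gamma R,\gamma F)$, we now take $\gamma=1$. The next lemma enforces the initialization $x_{-s}=\dots=x_0$.

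**Lemma C.2.** *Let $a_i>-1$ for all $i$. Let $\hat x_0,\hat x_1,\ldots\in\operatorname{dom}R$ be a finite or infinite sequence that satisfies (1.1) for $k\ge s$. Let $u_1,\dots,u_s$ be the first $s$ arguments of the proximity operator, computed from this sequence with $\hat x_{-s}=\dots=\hat x_0$, and put*
$$E=\max_{1\le k\le s}\Big\{R(\hat x_k)+\tfrac12\|\hat x_k-u_k\|^2-\min\big(R+\tfrac12\|\cdot-u_k\|^2\big)\Big\}.$$
*There are reals $t_0<\dots<t_{s+1}$, $r_0,\dots,r_{s+1}$ and $\delta>0$, depending only on $a$, with the following property. For $\Theta^2>E/\delta$, define on $\mathbb R^{n+1}$*
$$\tilde F(x,t)=F(x),\qquad\tilde R(x,\Theta t_i)=R(x)+\Theta^2r_i\quad\text{if }i=s+1,\text{ or if }i\le s\text{ and }x=\hat x_i,$$
*and $\tilde R=+\infty$ elsewhere. Then $x_k=(\hat x_k,\Theta t_{\min\{k,s+1\}})$ is a sequence of Algorithm 1 for $(\tilde R,\tilde F)$.*

**Proof.** Put $t_k=\varkappa^{\min\{k,s+1\}}$ for $k\ge0$, $t_k=1$ for $k<0$, and $z_{k+1}=t_k+\sum_ia_i(t_{k-i}-t_{k-i-1})$. Then $z_1=1$. As $\varkappa\to\infty$,
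$$z_{k+1}\sim(1+a_0)\varkappa^k\quad(1\le k\le s),\qquad z_{k+1}\sim(1+a_{k-s-1})\varkappa^{s+1}\quad(k>s),$$
where $a_i=0$ for $i\ge s$. Fix $\varkappa$ so large that $z_1<\dots<z_{s+1}<z_k$ for all $k>s+1$.

Choose slopes $\sigma_0<z_1<\sigma_1<\dots<\sigma_s<z_{s+1}$. Choose the $r_i$ so that $r_i+t_i^2/2$ has slope $\sigma_i$ between $t_i$ and $t_{i+1}$. For every $k\ge1$, the quantity $r_i+\frac12(t_i-z_k)^2$ is then minimal only at $i=\min\{k,s+1\}$. The $z_k$ take finitely many values, so there is a uniform gap $\delta>0$.

For $k>s$, each component of $x_k$ minimizes its own part of the proximal objective. For $1\le k\le s$, the point $x_k$ is the only point of $\operatorname{dom}\tilde R$ at level $t_k$. Any other level loses at least $\Theta^2\delta$ and gains at most $E$. □

**Proof of Theorem 2.4.** (i) Let $(\hat x_k,\hat g_k)$ be the orthogonal sum of the waves of Proposition C.1, with $\ell'=L$. We use hats for the associated sequences of Section A. The step $\|\hat x_k-\hat x_{k-1}\|$ is a positive constant, and $(\hat y_k,\hat g_k)$ is periodic.

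Let $R$ be the indicator function of the closure $\mathcal C$ of $\{\hat x_k\}_{k\in\mathbb Z}$. By (A.1) and (C.1), $\hat x_k\in\operatorname{prox}_R(\hat u_k)$. The set $\mathcal C$ is a linear image of a closed subgroup of a torus. Such a subgroup is defined by finitely many monomial equations, so $\mathcal C$ is compact and semi-algebraic. It is finite if all the $w_l$ are roots of unity.

As in [3], we build $F$ from the distance to a polytope. Let $\mathcal Q$ be the convex hull of the finitely many $\hat q_k$, and set
$$F(y)=\tfrac L2\|y\|^2-\tfrac1{4L}\operatorname{dist}(2Ly,\mathcal Q)^2,\qquad\nabla F(y)=\operatorname{Proj}_{\mathcal Q}(2Ly)-Ly.$$
The function $F$ is semi-algebraic. Its gradient is $L$-Lipschitz because $2\operatorname{Proj}_{\mathcal Q}-\mathrm{Id}$ is non-expansive.

The product $\langle\hat q_k,\hat p_k\rangle$ does not depend on $k$, so (C.1) gives $\langle\hat q_k-\hat q_i,\hat p_i\rangle\le0$ for all $k,i$. Thus $\hat q_i=\operatorname{Proj}_{\mathcal Q}(\hat p_i+\hat q_i)$, that is, $\nabla F(\hat y_i)=\hat g_i$. So $\hat x_k$ satisfies (1.1) for all $k$, and Lemma C.2 concludes.

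(ii) Let $\ell=L=\ell^\star$ and $\ell<\ell'<2\ell$. Take the orthogonal sum of waves for $\ell'$, scaled to have unit steps. Then $\|\hat y_k-\hat y_{k-j}\|\le\beta|j|$, where $\beta=1+2\|b\|_1$. Also $\|\hat g_k-\hat g_i\|\le\ell'\|\hat y_k-\hat y_i\|$. Passing from $\ell'$ to $\ell$ therefore lowers $\mathcal I_{k,k-j}$ by at most $(\ell'-\ell)\beta^2j^2$.

Put $x'_k=(\hat x_k,\eta k)$ and $g'_k=(\hat g_k,0)$, with $\eta^2=4(\ell'-\ell)\beta^2/\ell$. The new coordinate adds $\ell\eta^2j^2/4$ to $\mathcal I_{k,k-j}$, which makes it nonnegative at $\ell$. By interpolation, for each $K>s$ there is an $F$ satisfying (**A.2**) with $F(y'_k)=0$ and $\nabla F(y'_k)=g'_k$ for $0\le k\le K$.

Set $R(x'_i)=-(1-\mathsf a)\eta^2i$ for $0\le i\le K$, and $R=+\infty$ elsewhere. Up to a term independent of $i$,
$$R(x_i')+\tfrac12\|x'_i-u'_k\|^2=\tfrac12\|\hat x_i-\hat u_k\|^2+\tfrac12\eta^2(i-k)^2,$$
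which is minimal at $i=k$. So Lemma C.2 applies to $x'_0,\dots,x'_K$.

The number $E$ in that lemma is bounded independently of $K$. Indeed $u_1,\dots,u_s$ are bounded, and the quadratic growth in $i$ dominates the linear decrease of $R$. The values $F(x'_i)$ are also uniformly bounded, since $g'_i$ and $x'_i-y'_i$ are. For the resulting problem,
$$\sum_k\Delta_k^2\ge K,\qquad\Phi(x_0)-\inf\Phi\le C'+(1-\mathsf a)\eta^2K,$$
with $C'$ independent of $K$. So (2.2) would imply $C(1-\mathsf a)\eta^2\ge1$. This is impossible, because $\eta\to0$ as $\ell'\downarrow\ell$. □

# D Proofs of Theorems 3.1 and 3.2

Write $t=\operatorname{Re}w$, $M=(1-w)M_0$ and $N=(1-w)N_0$. The left-hand side of the second inequality in (2.1), divided by $|1-w|^2$, is
$$\mathcal L=-\frac{2\operatorname{Re}[(1-w)\bar M_0(A-\ell B)]}{|1-w|^2}+\ell\,\frac{|N_0\bar B-\bar M_0|^2}{\operatorname{Re}N}.$$
For $M_0=1$, the first term equals $\ell-1+2\operatorname{Re}[w(a(w)-\ell b(w))]$. Every $N$ used below has $n_1>0$, so the first inequality in (2.1) is automatic. For $0\le\nu<1$, we use the geometric multiplier
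$$N_\nu=\frac{(1-\nu)(1-w)}{1-\nu w}=(1-\nu)^2\sum_{j\ge1}\nu^{j-1}(1-w^j),\qquad\operatorname{Re}N_\nu=\frac{(1-\nu^2)(1-t)}{|1-\nu w|^2}.$$

## D.1 Proof of Theorem 3.1

(i) Take $M=1-w$ and $N=N_\nu$, with $\nu=\frac{c-1}{c+1}$. Then
$$N_0\bar B-1=\frac{(1-\bar w)\big(\nu w+(1-\nu)\overline{b(w)}\big)}{1-\nu w}.$$
So the second term of $\mathcal L$ is $\frac\ell{2c}|c-1+2wb(w)|^2$. Expanding the square shows that $\mathcal L+1$ is the left-hand side of (3.1).

(ii) The first and third inequalities are in Lemma A.1. For the second, let $\ell<1$ and consider the point $(1,1,\lambda)$, with $\lambda=\ell(1-2\mathsf b)/\max\{1,|1-2\mathsf b|\}$. By (A.2), it satisfies (A.4) with
$$\omega_1=\frac{1-\lambda}2,\qquad\omega_2=\frac{\ell^2-\lambda^2}{4\ell}-\chi.$$
Here $2(\omega_1+\omega_2)=\ell\psi(\mathsf b)+2\mathsf a-1$. By Lemma A.2, this is negative if $\ell$ is admissible.

(iii) The upper bound is (ii). It is at most $1$, since $\psi(\mathsf b)\ge1-2\mathsf b\ge1-2\mathsf a$. For $\ell<1$, the left-hand side of (3.1) equals
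$$2\operatorname{Re}\Big[w\Big(a(w)-\frac\ell cb(w)\Big)\Big]+\frac\ell2\Big(c+\frac{1+4|b(w)|^2}c\Big).$$
The $b_i$ have one sign and $a_i\ge\ell b_i/c$, so this is maximal at $w=1$. Minimizing over $c$ gives the result. □

## D.2 Proof of Theorem 3.2

Theorem 3.1(ii) gives the necessary conditions
$$\ell\psi(b)<1-2a,\qquad\ell|1+2b|<1+2a.\tag{D.1}$$
They settle the case $|a|\ge\frac12$. The left-hand side of (3.1) is affine in $t$, so that test becomes
$$\ell<\min\{\ell_-(c),\ell_+(c)\},\qquad\ell_\pm(c)=\frac{2c(1\pm2a)}{c^2+(1\pm2b)^2}.$$

**Proof of (i).** The choice $c=1+2|b|$ attains one of the bounds (D.1). □

**Proof of (ii).** We have $\ell_+(c)\ge\ell_-(c)$ if and only if $c^2\ge\varsigma$. In the first two cases, the choices $c=\max\{1,|1-2b|\}$ and $c=1+2b$ respectively attain a bound in (D.1).

In the third case, take $c=\sqrt\varsigma$ and $\ell=ac/b=\ell_+(c)=\ell_-(c)$. Then $\ell^\star\ge\ell$. We show that $\ell$ is not admissible. Put
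$$\nu=\frac{c-1}{c+1},\qquad\kappa=\frac{2b}{c+1},\qquad\varrho=\frac\nu\kappa,\qquad\xi=\frac{2\ell}{1-\nu^2}.$$
The inequalities $\max\{1,2b-1\}<c<1+2b$ say that $\kappa,\varrho\in]0,1[$. In particular $\nu<\kappa$. Moreover,
$$1-\ell=\xi(\kappa^2+\nu^2),\qquad\ell b-a=\xi\kappa\nu.$$

Let $\mu$ be the uniform measure in $w\in\mathbb T$, with
$$V=\frac1{(1-\kappa w)(1+\varrho w)},\qquad G=\ell BV-D=\xi(1-\nu w)(\kappa+\nu\bar w)V.$$
This $G$ maximizes (A.3) for $M=1-w$ and $N=N_\nu$. For these multipliers $\mathcal L\equiv0$, so $H=0$ on the support of $\mu$. We also have $\ell BV+D=\xi(1-\nu\bar w)(1-\kappa w)V$. Therefore
$$Z_F=\frac{\xi^2\kappa}{2\ell}\,\frac{(1-\nu\bar w)^2}{(1-\kappa\bar w)(1+\varrho\bar w)},\qquad Z_R=\xi\kappa\big(\varrho+(1+\kappa-\nu)w\big)|V|^2.$$

Let $\omega_1=\int P_1d\mu$ and $\omega_2=\int S_1d\mu$, and set
$$\pi_j=\int P_jd\mu-j\omega_1,\qquad\sigma_j=\int S_jd\mu-j\omega_2.$$
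Both sequences vanish at $j=0$ and $j=1$. Their second differences at $j$ are the coefficients of $w^j$ in $Z_R$ and $Z_F$ respectively. We show that both are nonnegative.

*The sequence $\sigma_j$.* The function $Z_F$ contains no positive power of $w$, so $\sigma_j=0$ for $j\ge0$. The series $\sum_{i\ge0}\sigma_{-i-1}z^i$ is a positive multiple of
$$\frac{1-\nu z}{1-z}\cdot\frac{1-\nu z}{1-\kappa z}\cdot\frac1{(1-z)(1+\varrho z)}.$$
Each factor has nonnegative Taylor coefficients, so $\sigma_j\ge0$ for all $j$.

*The sequence $\pi_j$.* Up to a positive factor, the Fourier coefficients of $|V|^2$ are
$$r_j=c_1\kappa^{|j|}+c_2(-\varrho)^{|j|},\qquad c_1=\kappa(1-\varrho^2),\quad c_2=\varrho(1-\kappa^2).$$
So the second differences of $\pi_j$ are proportional to $e_j=\varrho r_j+(1+\kappa-\nu)r_{j-1}$. For $i\ge0$,
$$\begin{aligned}e_{i+1}&=c_1(1+\kappa)\kappa^i+c_2(1-\varrho)(1+\varrho+\kappa)(-\varrho)^i,\\ e_{-i}&=c_1\big(\varrho+\kappa(1+\kappa-\nu)\big)\kappa^i-c_2\varrho(\kappa-\nu)(-\varrho)^i.\end{aligned}$$
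The partial sums of $(-\varrho)^i$ lie in $[0,1]$, and those of $\kappa^i$ are at least $1$. Hence the partial sums of $e_{i+1}$ are nonnegative, and those of $e_{-i}$ are at least $e_0$. Since $(1-\nu)r_1=(\kappa-\varrho)r_0$, we have $e_0=\kappa(r_0+r_1)\ge0$. Thus $\pi_j\ge0$ for all $j$.

Finally, $N_\nu$ involves only indices $j\ge1$, where $\sigma_j=0$. So $\omega_1+\omega_2=\int H\,d\mu=0$, and Lemma A.2 applies. □

**Proof of (iii).** Set
$$\Psi(\tau,c)=\frac\ell2\Big(c+\frac{(\tau-2b)^2}c\Big)+2a-\tau,\qquad\Pi(\vartheta)=\frac\ell2\Big(\vartheta+\frac{(1+2b)^2}\vartheta\Big)-1-2a.$$
Both entries in (3.2) exceed $\ell$ exactly when $\Psi<0$ and $\Pi<0$. For $\ell=1$, these inequalities read
$$(c-\tau+2b)^2<4c(b-a),\qquad(\vartheta-1-2b)^2<4\vartheta(a-b),$$
and they are incompatible. So both sides of (3.2) are at most $\min\{1,(1+2a)/|1+2b|\}$. Fix $\ell>0$ strictly below this number. We use two families of multipliers.

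*First family.* Let $1/c\le\vartheta\le c$. Take $M=1-w$ and $N=(1+e)N_\nu+e(1-\bar w)$, where
$$\nu=\frac{c\vartheta-1}{c\vartheta+2\vartheta+1},\qquad e=\frac{c-\vartheta}{c\vartheta+2\vartheta+1}.$$
Then $N_0=(1-\nu+e(1-\bar w))/(1-\nu w)$, and
$$\mathcal L=\ell-1+2(a-\ell b)t+\frac{2\ell\,|\nu w+e+(1-\nu+e)b-eb\bar w|^2}{1-\nu^2+2e(1-\nu t)}.$$
Its values at $w=1$ and $w=-1$ are $\Psi(1,c)$ and $\Pi(\vartheta)$. Multiplying $\mathcal L$ by the positive denominator gives a quadratic in $t$ with leading coefficient $-4e\nu(a+\ell b)\ge0$. So $\ell$ is admissible if both end values are negative.

*Second family.* Let $0<\tau\le1\le c$. Take
$$M=\tau(1-w)+\tfrac{1-\tau}2(1-w^2),\qquad N=\tfrac{c+1}2(1-w)+\tfrac{c-1}2(1-\bar w).$$
Then
$$\mathcal L=(\ell-1)\tau+(a-\ell b)\big(2t+(1-\tau)(1-t)\big)+\frac\ell{2c}\big|c-\tau+2b+(c-1)b(1-\bar w)\big|^2.$$
This is affine in $t$, with end values $\Psi(\tau,c)$ and $\tau\Pi(\tau/c)$. Again $\ell$ is admissible if both are negative.

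The set where $\Pi<0$ is an interval $]\vartheta_0,\vartheta_1[$, which contains every positive number in $[|1+2b|,\vartheta_1[$. Let $(\tau,c)$ minimize the convex function $\Psi$ over
$$\Omega=\{0\le\tau\le1\le c,\ \tau\le\vartheta_1c\}.$$
Put $\lambda=\ell(\tau-2b)/c$, $p=(1-\lambda)/2$ and $\sigma=(\ell^2-\lambda^2)/(4\ell)$. With $\chi=1-a-(1-b)\lambda$, we have
$$\partial_\tau\Psi=-2p,\qquad\partial_c\Psi=2\sigma,\qquad\Psi=2\big(c\sigma+(2-\tau)p-\chi\big).$$
If $\tau<\vartheta_1c$, optimality in $c$ gives $\sigma\ge0$. Then $\lambda\le\ell<1$, so $\partial_\tau\Psi<0$, and hence $(\tau,c)=(1,1-2b)$. In all cases $\tau>0$.

*Suppose that $\min_\Omega\Psi<0$.* If $\tau=\vartheta_1c$, increase $c$ slightly and use the second family, with $\vartheta=\tau/c$. Otherwise use the first family, with $\vartheta=\max\{1/c,|1+2b|\}$. In both cases $\ell$ is admissible, and it is smaller than the right-hand side of (3.2).

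*Suppose that $\min_\Omega\Psi\ge0$.* Then $\ell$ is at least the right-hand side of (3.2). The Karush–Kuhn–Tucker conditions give $p'\ge0$ with $p'\le p$, $\vartheta_1p'\le\sigma$ and
$$p'(\vartheta_1c-\tau)=(p-p')(1-\tau)=(\sigma-\vartheta_1p')(c-1)=0.$$
It follows that $\Psi/2=p+p'+\sigma-\vartheta_1p'-\chi$.

At the point $(-1,1,\ell\vartheta_1)$, the equation $\Pi(\vartheta_1)=0$ gives $Z_R=\ell\vartheta_1-1-2a>0$ and $Z_F=-\vartheta_1Z_R$. Let $\mu$ consist of a unit mass at $(1,1,\lambda)$ and a mass $2p'/Z_R$ at that point. Then
$$\int P_jd\mu=j^2p+p'\,\mathbf 1_{j\text{ odd}}\ge j(p+p'),$$
$$\int S_jd\mu=j^2\sigma-\vartheta_1p'\,\mathbf 1_{j\text{ odd}}-j\chi\ge j(\sigma-\vartheta_1p'-\chi).$$
So (A.4) holds with $\omega_1+\omega_2=\Psi/2\ge0$, and $\ell$ is not admissible. This proves (3.2).

The two particular values follow from (D.1), by taking $(\tau,c,\vartheta)=(1+2b,1,1+2b)$ and $(1,1-2b,|1+2b|)$ respectively. □
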